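\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb,amscd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dv}{div}
\newcommand{\A}{\mathbf A_k}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\pr}{\mathrm{Pr}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

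\begin{document}

\title[Strong approximation for toric varieties]
{A Short Proof of Strong Approximation with Brauer-Manin Obstruction for Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the theorem of Cao and Xu on strong approximation for smooth toric varieties from class field theory for tori, the Chinese remainder theorem and a compactness argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Strong approximation asks which adelic points of a variety are limits of rational points. Colliot-Th\'el\`ene and Xu \cite{CTX} showed that the Brauer group gives the answer for many homogeneous spaces. Their work was followed by that of Harari \cite{Ha08} on tori and of Borovoi and Demarche \cite{BD} on homogeneous spaces of connected groups. Cao and Xu \cite{CX} then treated all smooth toric varieties. The purpose of this note is to give a simpler proof of their theorem.

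We use the following notation. The set of places of a number field $k$ is $\Omega_k$, and $\infty_k$ is the subset of archimedean places. We write $\A$ for the adeles, $\A^S$ for the adeles without their components in $S\subseteq\Omega_k$, and $\pr_S$ for the projection which forgets these components. For a variety $X$ over $k$, put
$$\Br(X)=H^2_{\text{\'et}}(X,\Gm),\qquad \Br_1(X)=\ker[\Br(X)\to\Br(X_{\bar k})].$$
The Brauer-Manin pairing of $\xi\in\Br(X)$ with $x=(x_v)\in X(\A)$ is
$$\langle\xi,x\rangle=\sum_{v\in\Omega_k}\inv_v(\xi(x_v))\in\mathbb Q/\mathbb Z .$$
For fixed $\xi$ it is locally constant in $x$ and vanishes on $X(k)$ (see \S 8.2 of \cite{Po}). The adelic points orthogonal to a subset $B$ of $\Br(X)$ form the set $X(\A)^B$.

\begin{definition}
A variety $X$ over $k$ satisfies strong approximation with Brauer-Manin obstruction off $S$ when the closure of $X(k)$ in $X(\A^S)$ contains $\pr_S(X(\A)^{\Br(X)})$.
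\end{definition}

\begin{definition}\label{tv}
A toric variety $(T\hookrightarrow X)$ over $k$ is a normal, integral, separated $k$-scheme $X$ of finite type, together with an open immersion of a $k$-torus $T$, such that the multiplication of $T$ extends to an action of $T$ on $X$.
\end{definition}

The statement to be proved is the following.

\begin{thm}[Cao and Xu]\label{main}
If $(T\hookrightarrow X)$ is a smooth toric variety over a number field $k$, then $T(k)$ is dense in $\pr_{\infty_k}(X(\A)^{\Br_1(X)})$. In particular, $X$ satisfies strong approximation with Brauer-Manin obstruction off $\infty_k$.
\end{thm}

The same proof gives the next result. Case i) is in \cite{CX}, and case ii) is due to Wei \cite{W1}, who also allows a closed subset of codimension at least two to be removed.

\begin{cor}\label{cor}
Theorem \ref{main} remains true with $\infty_k$ replaced by a set of places $S$ if

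i) $S\supseteq\infty_k$, or

ii) $S\neq\emptyset$ and $\bar k[X]^\times=\bar k^\times$.
\end{cor}

Several proofs of Theorem \ref{main} are known. Special cases go back to the point counts of Chambert-Loir and Tschinkel \cite{ChTs}. The proof in \cite{CX} develops the structure of toric varieties over $k$ from Sumihiro's theorem, compares integral points on integral models, and uses the fibration method for complements of codimension two subsets in affine space. Wei \cite{W2} gave a proof by descent on open varieties. The simplest earlier proof known to us is that of Cao in \S 4 of \cite{C}. It applies to actions of connected linear groups and rests on his theory of the invariant Brauer subgroup. As we recall it, it reduces to finitely many Brauer classes by means of a compact open stabilizer, and then applies Harari's formal lemma \cite{Ha94}, which depends on purity for the Brauer group and on Chebotarev's theorem. The recent papers \cite{Sa}, \cite{WXZ} and \cite{Wa} obtain approximation at all places under the extra hypothesis $k[X]=k$.

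The proof below works directly from Definition \ref{tv}. It needs no fans or affine toric coverings, no torsors, no fibration method, no purity theorem and no formal lemma. Its arithmetic inputs are weak and strong approximation for the field $k$, and two standard facts about tori: finiteness of the class number and Poitou-Tate duality (Theorem \ref{tori}). The latter is also the starting point of \cite{CX}, \cite{W2} and \cite{C}. The passage from $T$ to $X$ is proved in full, and comes down to two observations.

\begin{itemize}
\item One may approach a point of $X(\A)^{\Br_1(X)}$ by \emph{any} sequence in $T(\A)$, ignoring the Brauer group. By compactness, a subsequence can be corrected by factors tending to $1$ so that all Brauer-Manin conditions hold at once.
\item Let $\rho:T_0\to T$ be dual to the divisor map. For general $a\in T_0(k)$, the formula $s\mapsto\rho(1-s+sa)$ defines a morphism $\mathbb A^1\to X$. The values of these morphisms at adeles with components $0$ and $1$ are already dense in $\rho(T_0(\A))$.
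\end{itemize}

Several ingredients are borrowed. The use of $\rho$ and Lemma \ref{relative} come from \cite{CX}, and Proposition \ref{br} is a case of Lemme 6.1 in \cite{San}; we prove both statements again. The idea of combining the group action with finiteness of class numbers is taken from \cite{CX2} and \cite{C}. Lines in affine space were used for strong approximation in Lemma 2.1 of \cite{W1}, and our choice of line resembles the classical algebraic proof that primes of degree one generate the class group (see \cite{LS}). The use of formal arcs to study equivariant embeddings goes back to \cite{LV}.

In section 2, we construct the affine lines (Proposition \ref{line}) and the Brauer classes (Proposition \ref{br}) that are needed.

In section 3, we recall the two facts about tori and give the compactness argument (Proposition \ref{limit}).

In section 4, we approximate along the lines (Proposition \ref{approx}) and conclude.

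In section 5, we illustrate the construction on a quadric cone.

\section{Boundary divisors of smooth toric varieties}

In this section $k$ may be any field of characteristic $0$, and $\Gamma_k=\Gal(\bar k/k)$. Fix a smooth toric variety $(T\hookrightarrow X)$ over $k$. We regard the character group $T^*$ as a $\Gamma_k$-submodule of $\bar k[T]^\times$.

Let $I$ be the finite $\Gamma_k$-set of prime divisors of $X_{\bar k}$ which do not meet $T_{\bar k}$, and let $K$ be the corresponding finite \'etale $k$-algebra. The torus
$$T_0=\Res_{K/k}(\Gm)$$
has character group $\mathbb Z[I]$, so over $\bar k$ its points have coordinates $y=(y_D)_{D\in I}$. It is trivial if $I=\emptyset$. The divisor map $\dv:T^*\to\mathbb Z[I]$ is dual to a homomorphism $\rho:T_0\to T$ over $k$, given by
\begin{equation}\label{rho}
\chi(\rho(y))=\prod_{D\in I}y_D^{\ord_D(\chi)}\qquad\text{for all }\chi\in T^*.
\end{equation}
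Call $a\in T_0(k)=K^\times$ \emph{primitive} if its coordinates $a_D$ are pairwise distinct.

\begin{prop}\label{line}
If $a\in T_0(k)$ is primitive, then the rational map $s\mapsto\rho(1-s+sa)$ from $\mathbb A^1$ to $T$ extends to a morphism $f_a:\mathbb A^1\to X$ over $k$. One has $f_a(0)=1$ and $f_a(1)=\rho(a)$.
\end{prop}

\begin{proof}
Call the rational map $f$. It is defined away from the zeros of the polynomials $\ell_D(s)=1-s+sa_D$, and it has the stated values at $0$ and $1$. Let $s_0\in\bar k$ be a zero of some $\ell_D$. It is a simple zero, $s_0\neq 0$, and $\ell_E(s_0)=s_0(a_E-a_D)\neq0$ for $E\neq D$. Put $z=s-s_0$ and view $f$ as a point of $T(\bar k((z)))$. By (\ref{rho}),
$$\ord_z\chi(f)=\ord_D(\chi)\qquad\text{for all }\chi\in T^*.$$

An arc transversal to $D$ has the same property. Indeed, choose a smooth $\bar k$-point $P$ of $D$ lying on no other component of $X_{\bar k}\setminus T_{\bar k}$, and regular parameters $z_1,\dots,z_n$ of $X_{\bar k}$ at $P$ such that $z_1$ is a local equation of $D$. The substitution $(z_1,\dots,z_n)=(z,0,\dots,0)$ defines a point $\phi\in X(\bar k[[z]])$. Near $P$, the torus is given by $z_1\neq0$, and $\chi$ is a unit times $z_1^{\ord_D(\chi)}$. Hence $\phi\in T(\bar k((z)))$ and $\ord_z\chi(\phi)=\ord_D(\chi)$.

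Every character therefore takes a value in $\bar k[[z]]^\times$ at $u=f\phi^{-1}$. This means that $u\in T(\bar k[[z]])$. Since $T$ acts on $X$, we get
$$f=u\cdot\phi\in X(\bar k[[z]]).$$
If $U$ is an affine open subset of $X$ containing this arc, then $f^*k[U]\subseteq k(s)\cap\bar k[[z]]$, and this intersection is the local ring of $\mathbb A^1_k$ at the point below $s_0$. So $f$ extends across that point.
\end{proof}

For an \'etale sheaf $\mathcal F$ on a $k$-variety $Y$, the Hochschild-Serre spectral sequence has an edge map $H^2(k,\mathcal F(Y_{\bar k}))\to H^2(Y,\mathcal F)$, functorial in $Y$ and $\mathcal F$. For $\alpha\in H^2(k,T^*)$, let $b_\alpha$ be its image under
$$H^2(k,T^*)\longrightarrow H^2(k,\bar k[T]^\times)\longrightarrow\Br_1(T).$$
Put
$$B=\ker[\rho^*:H^2(k,T^*)\longrightarrow H^2(k,T_0^*)=H^2(k,\mathbb Z[I])].$$

\begin{prop}\label{br}
If $\alpha\in B$, then $b_\alpha$ is the restriction of an element of $\Br_1(X)$.
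\end{prop}

\begin{proof}
Let $j:T\to X$ be the inclusion, and define an \'etale sheaf $\mathcal Q$ on $X$ by the exact sequence
$$0\to\Gm\to j_*\Gm\to\mathcal Q\to0 .$$
Since $X$ is smooth, a divisor in $\mathbb Z[I]$ is locally principal, and its local equations define a section of $\mathcal Q$ over $X_{\bar k}$. This gives a commutative diagram of $\Gamma_k$-modules
\[\begin{CD}
T^* @>{\dv}>> \mathbb Z[I]\\
@VVV @VVV\\
(j_*\Gm)(X_{\bar k}) @>>> \mathcal Q(X_{\bar k}).
\end{CD}\]
By functoriality of the edge map, the image of $\alpha$ in $H^2(X,j_*\Gm)$ dies in $H^2(X,\mathcal Q)$. It thus comes from some $\xi\in\Br(X)$, and $\xi|_T=b_\alpha$. Finally $\xi\in\Br_1(X)$, because the Brauer group of the smooth integral variety $X_{\bar k}$ injects into that of its function field (Chapter III, Example 2.22 in \cite{Mi}).
\end{proof}

\section{Approximation by adelic points of the torus}

From now on $k$ is a number field. For a torus $T$ over $k$, a class $\alpha\in H^2(k,T^*)$ and a point $t\in T(\A)$, write $\langle\alpha,t\rangle=\langle b_\alpha,t\rangle$. The class $b_\alpha(t_v)\in\Br(k_v)$ is the image of $\alpha$ under the map induced by $\chi\mapsto\chi(t_v)$, that is, the cup product of $\alpha$ and $t_v$. So this pairing is additive in each variable and compatible with homomorphisms of tori.

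Let $T(k_\infty)^+$ be the identity component of $T(k_\infty)=\prod_{v\in\infty_k}T(k_v)$, and let $N$ be the closure of the subgroup $T(k)\cdot T(k_\infty)^+$ in $T(\A)$. Put $\Sha^1(T)=\ker[H^1(k,T)\to\prod_vH^1(k_v,T)]$. We quote the following two facts.

\begin{thm}\label{tori}
Let $T$ be any torus over $k$.

i) There is a compact subset $C$ of $T(\A)$ with $T(\A)=N\cdot C$.

ii) The above pairing gives an exact sequence
$$1\to N\to T(\A)\to\Hom(H^2(k,T^*),\mathbb Q/\mathbb Z)\to\Sha^1(T).$$
\end{thm}

Part i) is the finiteness of the class number (Theorem 5.1 in \cite{PR}), together with the finiteness of $T(k_\infty)/T(k_\infty)^+$. Part ii) is Poitou-Tate duality for $T$ in the form of Th\'eor\`eme 2 in \cite{Ha08}, where the first two terms are written modulo $T(k_\infty)^+$.

We return to the toric variety $(T\hookrightarrow X)$ and the notation of section 2.

\begin{lem}\label{relative}
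If $c\in T(\A)$ is orthogonal to $B$, then $c\in N\cdot\rho(T_0(\A))$.
\end{lem}

\begin{proof}
The homomorphism $\langle\,\cdot\,,c\rangle$ factors through the image of $\rho^*$, and extends from there to $H^2(k,T_0^*)$ because $\mathbb Q/\mathbb Z$ is divisible. Now $H^1(k,T_0)=0$ by Shapiro's lemma and Hilbert 90. Hence Theorem \ref{tori} ii) for $T_0$ provides $y\in T_0(\A)$ with
$$\langle\alpha,c\rangle=\langle\rho^*\alpha,y\rangle=\langle\alpha,\rho(y)\rangle\qquad\text{for all }\alpha\in H^2(k,T^*).$$
By Theorem \ref{tori} ii) for $T$, the point $c\,\rho(y)^{-1}$ lies in $N$.
\end{proof}

The injection $T(\A)\to X(\A)$ and the action of $T(\A)$ on $X(\A)$ are continuous. The topology of $T(\A)$ is in general finer than the induced one, so we say in which space each limit is taken.

\begin{prop}\label{limit}
The closure of $N\cdot\rho(T_0(\A))$ in $X(\A)$ contains $X(\A)^{\Br_1(X)}$.
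\end{prop}

\begin{proof}
First, $T(\A)$ is dense in $X(\A)$. Indeed, if $\prod_vW_v$ is a non-empty basic open set, then $1\in W_v$ for almost all $v$, and each remaining $W_v$ meets $T(k_v)$ by the implicit function theorem, since $X$ is smooth.

Let $x\in X(\A)^{\Br_1(X)}$. As $X(\A)$ is first countable, there are $t_n\in T(\A)$ with $t_n\to x$ in $X(\A)$. By Theorem \ref{tori} i), write $t_n=h_nc_n$ with $h_n\in N$ and $c_n\in C$. After passing to a subsequence, $c_n\to c$ in $T(\A)$.

Let $\alpha\in B$, and extend $b_\alpha$ to $\xi\in\Br_1(X)$ by Proposition \ref{br}. For large $n$,
$$\langle\alpha,c\rangle=\langle\alpha,c_n\rangle=\langle\alpha,t_n\rangle=\langle\xi,t_n\rangle=\langle\xi,x\rangle=0 .$$
By Lemma \ref{relative}, the group $N\cdot\rho(T_0(\A))$ contains $c$, and therefore every $h_nc$. Since $cc_n^{-1}\to1$ in $T(\A)$, we have
$$h_nc=(cc_n^{-1})\cdot t_n\longrightarrow x\qquad\text{in }X(\A),$$
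which proves the proposition.
\end{proof}

\section{Proof of main theorem}

For a finite non-empty set of places $S$, define
$$\Lambda_S=\{x\in X(\A):\ \pr_S(x)\text{ lies in the closure of }T(k)\text{ in }X(\A^S)\}.$$
This is a closed subset of $X(\A)$. It is stable under $T(k)$, and under $T(k_v)$ for $v\in S$.

\begin{prop}\label{approx}
The set $\Lambda_S$ contains $\rho(T_0(\A))$.
\end{prop}

\begin{proof}
Let $a\in T_0(k)$ be primitive, and let $f_a:\mathbb A^1\to X$ be as in Proposition \ref{line}. By strong approximation for the additive group, $k$ is dense in $\A^S$; for $S=\infty_k$ this is the Chinese remainder theorem. Since $\A^S$ has no isolated points, $k$ stays dense after we remove the finitely many $s$ with $f_a(s)\notin T(k)$. By continuity, $f_a(\A)\subseteq\Lambda_S$.

For a finite set of places $\Sigma$, let $e\in\A$ have component $1$ at the places of $\Sigma$ and $0$ elsewhere. Let $a^{(\Sigma)}\in T_0(\A)$ have component $a$ at the places of $\Sigma$ and $1$ elsewhere. Then
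$$\rho(a^{(\Sigma)})=f_a(e)\in\Lambda_S .$$
The primitive elements are the $k$-points of a non-empty Zariski open subset of the affine space $\Res_{K/k}(\mathbb A^1)$. By weak approximation they are dense in $\prod_{v\in\Sigma}T_0(k_v)$. Hence the points $a^{(\Sigma)}$, for varying $a$ and $\Sigma$, are dense in $T_0(\A)$. The result follows because $\Lambda_S$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The closed set $\Lambda_{\infty_k}$ is stable under $T(k)\cdot T(k_\infty)^+$, hence under $N$. By Proposition \ref{approx} it contains $N\cdot\rho(T_0(\A))$. By Proposition \ref{limit} it contains $X(\A)^{\Br_1(X)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The conclusion persists when $S$ is enlarged. This gives i), and reduces ii) to the case where $S$ is a single place.

If $\bar k[X]^\times=\bar k^\times$, then $\dv:T^*\to\mathbb Z[I]$ is injective, so $\rho$ is surjective. Thus $\rho(T_0(k_\infty))$ is an open subgroup of $T(k_\infty)$ and contains $T(k_\infty)^+$. By Proposition \ref{approx}, the set $\Lambda_S$ contains the group $T(k)\cdot\rho(T_0(\A))$. It then contains the closure of this group in $T(\A)$, and hence $N\cdot\rho(T_0(\A))$. Proposition \ref{limit} completes the proof.
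\end{proof}

\section{An example}

The following example shows that primitivity cannot be dropped from Proposition \ref{line}. It also shows that $B$ may be infinite even when $\bar k[X]^\times=\bar k^\times$. This is why Proposition \ref{limit} uses compactness, and not just the local constancy of each Brauer class.

\begin{exa}
Let $X$ be the cone $x^2+y^2=z^2$ in $\mathbb A^3_{\mathbb Q}$ with its vertex removed. Put $w=x+iy$, and let $T$ be the open subset $z\neq0$, acting by multiplication on the pairs $(w,z)$.

1) One has $K=\mathbb Q(i)$, and $\rho(a)=(a^2,a\bar a)$ is the classical parametrization of Pythagorean triples. For the primitive element $a=1+i$, the line $f_a$ is
$$s\mapsto(x,y,z)=(1-s^2,\ 2s,\ 1+s^2).$$
For $a=-1$, the rational map of Proposition \ref{line} does not extend to $\mathbb A^1$.

2) The group $B$ is isomorphic to $\mathbb Q^\times/(\mathbb Q^\times)^2$.
\end{exa}

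\begin{proof}
1) Over $\bar{\mathbb Q}$ the cone is $w\bar w=z^2$, where $\bar w=x-iy$, and $w,z$ form a basis of $T^*$. The set $I$ consists of $D=\{w=z=0\}$ and its conjugate $\bar D$. One has $\dv(w)=2D$ and $\dv(z)=D+\bar D$, which gives $K$ and $\rho$. For $a=1+i$ one has $1-s+sa=1+is$, whence the formula for $f_a$. For $a=-1$ the map is $s\mapsto(1-2s)^2\cdot(1,0,1)$, which reaches the vertex at $s=1/2$.

2) The same divisors give an exact sequence $0\to T^*\to\mathbb Z[I]\to\mathbb Z/2\to0$. Since $H^1(\mathbb Q,\mathbb Z[I])=0$, it follows that $B\cong H^1(\mathbb Q,\mathbb Z/2)\cong\mathbb Q^\times/(\mathbb Q^\times)^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} M. Borovoi and C. Demarche, \emph{Manin obstruction to strong approximation for homogeneous spaces}, Comment. Math. Helv. \textbf{88} (2013), 1--54.

\bibitem{C} Y. Cao, \emph{Approximation forte pour les vari\'et\'es avec une action d'un groupe lin\'eaire}, Compos. Math. \textbf{154} (2018), 773--819.

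\bibitem{CX} Y. Cao and F. Xu, \emph{Strong approximation with Brauer-Manin obstruction for toric varieties}, Ann. Inst. Fourier \textbf{68} (2018), 1879--1908; arXiv:1311.7655.

\bibitem{CX2} Y. Cao and F. Xu, \emph{Strong approximation with Brauer-Manin obstruction for groupic varieties}, Proc. Lond. Math. Soc. \textbf{117} (2018), 727--750.

\bibitem{ChTs} A. Chambert-Loir and Yu. Tschinkel, \emph{Integral points of bounded height on toric varieties}, arXiv:1006.3345.

\bibitem{CTX} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Brauer-Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

\bibitem{Ha94} D. Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. \textbf{75} (1994), 221--260.

\bibitem{Ha08} D. Harari, \emph{Le d\'efaut d'approximation forte pour les groupes alg\'ebriques commutatifs}, Algebra Number Theory \textbf{2} (2008), 595--611.

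\bibitem{LS} H. W. Lenstra, Jr. and P. Stevenhagen, \emph{Primes of degree one and algebraic cases of \v Cebotarev's theorem}, Enseign. Math. \textbf{37} (1991), 17--30.

\bibitem{LV} D. Luna and Th. Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. \textbf{58} (1983), 186--245.

\bibitem{Mi} J. S. Milne, \emph{\'Etale Cohomology}, Princeton University Press, 1980.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{Po} B. Poonen, \emph{Rational Points on Varieties}, Graduate Studies in Mathematics 186, American Mathematical Society, 2017.

\bibitem{San} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew. Math. \textbf{327} (1981), 12--80.

\bibitem{Sa} T. Santens, \emph{Manin's conjecture for integral points on toric varieties}, Proc. Lond. Math. Soc. \textbf{133} (2026), e70203.

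\bibitem{Wa} Y. Wang, \emph{The linear positive torsor presentation and arithmetic purity of strong approximation}, arXiv:2610.21762.

\bibitem{W1} D. Wei, \emph{Strong approximation for a toric variety}, Acta Math. Sin. (Engl. Ser.) \textbf{37} (2021), 95--103.

\bibitem{W2} D. Wei, \emph{Open descent and strong approximation}, arXiv:1604.00610.

\bibitem{WXZ} D. Wei, F. Xu and Y. Zhu, \emph{Arithmetic purity of strong approximation for toric varieties with constant global sections}, arXiv:2608.28204.

\end{thebibliography}

\end{document}
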